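\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\begin{center}
{\LARGE\bf Classification of Meromorphic Waves of Coupled Nonlocal and
Coupled Local mKdV Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the meromorphic travelling waves of two coupled local modified
Korteweg-de Vries (mKdV) equations with four independent couplings $g_{jk}$,
and the meromorphic pulses, kinks and symmetric periodic waves of their
nonlocal version. Leaving aside equal rows, a zero column, a diagonal matrix
and a finite explicit set of coupling ratios, each wave is either a scalar
wave or a pair of Jacobi functions. Two consequences need no exceptional
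ratios. First, if $g$ is not diagonal and has no zero column, the local model
has a meromorphic wave with nonproportional components if and only if
$(g_{11}-2g_{21})(g_{22}-2g_{12})=g_{12}g_{21}$. The same holds for nonlocal
waves of definite parity. Second, the real meromorphic bright solitons of the
nonlocal model are found for every $g$. We also construct nonreciprocal
solutions of every order, which answers a question of Khare and Saxena, and
show that only Jacobi profiles and their limits can be real envelopes of a
plane wave.
\end{abstract}

\section{Introduction}

Nonlocal nonlinear equations have been studied intensively since the work of
Ablowitz and Musslimani \cite{am}, and the nonlocal mKdV equation is a standard
example \cite{jz,gp}. Khare and Saxena \cite{ks22,ks23} coupled two such fields
through an arbitrary matrix $g=(g_{jk})$ and gave long lists of exact
solutions. The scalar counterparts are in \cite{ks23a}. These lists come from
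trial forms, so they do not tell us what else exists. Ref.~\cite{ks23} also
asks whether the mKdV model has nonreciprocal solutions, in which one field
drives a second field of a different polynomial order.

Our aim is to replace the mKdV lists by a classification. We use no trial form.
The profiles are assumed to be meromorphic in the complex plane, with no
restriction on growth or on the number of poles. This covers every rational
function of $x$, of an exponential, or of elliptic functions with common
periods. We know of no earlier classification for this model.

Laurent series and Nevanlinna theory were combined for such purposes by Eremenko
\cite{er} and by Conte and Ng \cite{cn}. Their argument needs finitely many
Laurent series, whereas here the series contain free coefficients. Chiang and
Halburd \cite{ch} overcame that difficulty with auxiliary functions of small
growth. The work closest to ours in method is that of Meng and Halburd
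\cite{mh}, on a Lotka-Volterra system with several types of poles. We borrow the
use of auxiliary functions from these papers. The feature specific to mKdV is
that at each type of pole the derivative of some combination of $u^2$ and $v^2$
has a double zero. This yields linear inequalities among the numbers of poles.

The paper is arranged as follows. In Sec.~2 we give the solutions and prove the
classification, comparing the nonlocal and local models as we go, and then
construct the nonreciprocal solutions. Sec.~3 concerns the plane wave factor.
Sec.~4 lists what remains open. Two computations needed in Sec.~2 are in
Appendices A and B.

\section{Meromorphic Waves of a Coupled Nonlocal mKdV Model}

Write $\tilde f(x,t)=f(-x,-t)$. The model of \cite{ks22,ks23} is
\be\label{model}
\begin{aligned}
u_t+u_{xxx}+6[g_{11}u\tilde u+g_{12}v\tilde v]u_x&=0\,,\\
v_t+v_{xxx}+6[g_{21}u\tilde u+g_{22}v\tilde v]v_x&=0\,,
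\end{aligned}
\ee
with real $g_{jk}$. The local model is obtained by dropping the tildes.

By a {\it wave} we mean a smooth solution $u=U(\xi)$, $v=V(\xi)$, $\xi=x-ct$,
with $U,V$ nonconstant and possibly complex. (If one field is constant, the
other obeys a scalar equation.) The wave is {\it meromorphic} if $U,V$ extend to
meromorphic functions on $\mathbb C$. It is {\it solitary} if
$U',U'',V',V''\to0$ as $\xi\to\pm\infty$, and a {\it bright soliton} if in
addition $U,V\to0$.

Call a wave of (\ref{model}) {\it symmetric} if each of $U',V'$ is even or odd.
Waves of definite parity are symmetric, and so is every solitary wave. Indeed,
$U'$ solves $w''=\Phi w$ with $\Phi$ even, hence so does $U'(-\xi)$. The
Wronskian of these two solutions is constant and tends to zero. Thus
$U'(-\xi)=\pm U'(\xi)$, and likewise for $V$.

For a symmetric wave we can write $U=\kappa_1+y$, where either $y$ is even,
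$\kappa_1=0$ and $\epsilon_1=1$, or $y$ is odd and $\epsilon_1=-1$. In both cases
$U(\xi)U(-\xi)=\kappa_1^2+\epsilon_1y^2$. With $V=\kappa_2+z$ in the same way,
Eqs.~(\ref{model}) become
\be\label{ode}
y'''=\Phi_1y'\,,\qquad z'''=\Phi_2z'\,,\qquad
\Phi_j=c_j+6(a_{j1}y^2+a_{j2}z^2)\,,
\ee
where
\be\label{dict}
a_{jk}=-\epsilon_kg_{jk}\,,\qquad c_j=c-6(g_{j1}\kappa_1^2+g_{j2}\kappa_2^2)\,.
\ee
Conversely, a smooth solution of (\ref{ode}) with these parities gives a wave.
Every wave of the local model obeys (\ref{ode}) with $\epsilon_k=1$,
$\kappa_k=0$ and no parity condition. Hence $c_1=c_2$ in the local model and for
definite parity, while $c_1\ne c_2$ is a purely nonlocal possibility.

Eqs.~(\ref{ode}) have two elementary families of solutions.

\medskip
{\bf Solution I}

The proportional pair $z=\theta y$, with $y'^2=ay^4+c_1y^2+ky+h$ and $k,h$
arbitrary, solves (\ref{ode}) provided
\be
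c_1=c_2\,,\qquad a=a_{11}+\theta^2a_{12}=a_{21}+\theta^2a_{22}\,.
\ee
Here $y$ is a travelling wave of the scalar mKdV equation.

\medskip
{\bf Solution II}

Since $\sn'''=(6m\sn^2-1-m)\sn'$ and $\cn'''=(6m\sn^2-1-4m)\cn'$, the pair
\be\label{pair}
y=A\sn(\beta\xi+\delta,m)\,,\qquad z=B\cn(\beta\xi+\delta,m)
\ee
solves (\ref{ode}) provided
\be\label{paircond}
\begin{gathered}
a_{11}A^2-a_{12}B^2=a_{21}A^2-a_{22}B^2=m\beta^2\,,\\
c_1+6a_{12}B^2=-(1+m)\beta^2\,,\qquad c_2+6a_{22}B^2=-(1+4m)\beta^2\,.
\end{gathered}
\ee
All constants may be complex, $m=0,1$ are allowed, and the two components may be
interchanged. The pairs containing $\dn$ are therefore included.

If $c_1=c_2$, then (\ref{paircond}) reduces to a formula for $c_1$ together with
\be\label{lin}
\begin{gathered}
m\beta^2=2(a_{12}-a_{22})B^2\,,\\
a_{11}A^2=(3a_{12}-2a_{22})B^2\,,\qquad a_{21}A^2=(2a_{12}-a_{22})B^2\,.
\end{gathered}
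\ee
The last two equations have a nonzero solution exactly when
\be\label{quadric}
(g_{11}-2g_{21})(g_{22}-2g_{12})=g_{12}g_{21}\,.
\ee
In the nonlocal model an offset removes this constraint. For example, if
$g_{11}=g_{22}=1$ and $g_{12}=g_{21}=\sigma\neq\pm1$, then
\be
u=\kappa+A\sqrt m\sn(\xi,m)\,,\qquad v=A\dn(\xi,m)
\ee
solves (\ref{model}) provided
\be
A^2=\frac1{1+\sigma}\,,\qquad \kappa^2=\frac{1-3\sigma}{2(1-\sigma^2)}\,,\qquad
c=6(\kappa^2+\sigma A^2)-1-m\,.
\ee
This wave is real for $-1<\sigma\le1/3$ and for $\sigma>1$. For $\kappa\ne0$ it
does not solve the local model.

\subsection{Completeness of the Two Families}

Call $g$ {\it special} if it has equal rows, or a zero column, or is diagonal.
Equal rows give the integrable vector mKdV equation \cite{tw}. A zero column
makes one equation linear, and is the subject of Sec.~2.2. A diagonal matrix
uncouples the fields. When the denominators are nonzero, put
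\[
p_1=g_{21}/g_{11}=a_{21}/a_{11}\,,\qquad p_2=g_{12}/g_{22}=a_{12}/a_{22}\,.
\]

\medskip
{\bf Theorem 1.} {\it Let $g$ not be special, and let $y,z$ be nonconstant
meromorphic functions on $\mathbb C$ solving (\ref{ode}). Then $(y,z)$ is
Solution I or Solution II, except possibly in the following cases.
\begin{enumerate}
\item[(a)] $c_1=c_2$ and $p_1=p_2=1/3$.
\item[(b)] $c_1\ne c_2$ and $6p_j=n_j(n_j-1)$, where $(n_1,n_2)$ is, up to order,
one of the twenty pairs
\be\label{list}
(1,2),\ (1,4),\ (1,5),\ (4,4),\ (4,5),\ (2,n)\ \ \text{with}\ \ 4\le n\le18\,.
\ee
\end{enumerate}
There is no exception if $y$ and $z$ have the same poles, or if the wave is a
bright soliton.}

\medskip
{\bf Corollary 1.} {\it Suppose $g$ is not diagonal and has no zero column. The
local model has a meromorphic wave with nonproportional components if and only
if (\ref{quadric}) holds. The same is true for the waves of definite parity of
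the nonlocal model.}

\medskip
{\it Proof.} Here $c_1=c_2$. Matrices with equal rows and those in case (a)
satisfy (\ref{quadric}). For all others, Theorem 1 leaves only Solution II,
which requires (\ref{quadric}). Conversely, assume (\ref{quadric}) and take a
nonzero solution $(A^2,B^2)$ of the last two equations in (\ref{lin}). Both
entries are nonzero, since otherwise a column of $g$ would vanish. Take
$\beta=1$, $\delta=0$, and scale $(A^2,B^2)$ so that $0\le m<1$. Then
(\ref{pair}) is the required wave, with $\epsilon_1=-1$, $\epsilon_2=1$ in the
nonlocal model. \hfill$\square$

\medskip
Solutions X to XXVI in the mKdV section of \cite{ks23} all assume equal rows.
Theorem 1 shows that this restriction is not an artifact of the trial forms.

We prove Theorem 1 after two lemmas. Expansions at a pole are written with the
pole translated to $\xi=0$.

\medskip
{\bf Lemma 1.} {\it If $y,z$ are nonconstant meromorphic solutions of
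(\ref{ode}) and $1,y^2,z^2$ are linearly dependent, then $(y,z)$ is Solution I
or II.}

\medskip
{\it Proof.} We have $z^2=\lambda y^2+d$ with $\lambda\ne0$. If $d=0$, then
$z=\theta y$ and $\Phi_1=\Phi_2$, which is Solution I.

Let $d\ne0$. Each equation in (\ref{ode}) now involves one unknown. Integrating
twice gives $y'^2=R_1(y)$ and $z'^2=R_2(z)$, where $R_j$ has degree at most four
and its only odd term is linear, with coefficient $k_j$. From $zz'=\lambda yy'$
we get
\be\label{RR}
z^2R_2(z)=\lambda^2y^2R_1(y)\,.
\ee
Thus $k_2z^3-\lambda^2k_1y^3$ is a polynomial in $y^2$. As $\lambda y^2+d$ is not
the square of a rational function of $y$, we have $k_2=0$, and then $k_1=0$. Now
(\ref{RR}) shows that $\lambda y^2+d$ divides $R_1$, so
\[
y'^2=(\lambda y^2+d)(e_1y^2+e_0)\,.
\]
If $e_0\ne0$, this gives (\ref{pair}) with $A^2=-d/\lambda$, $B^2=d$,
$\beta^2=-\lambda e_0$ and $m=e_1d/(\lambda e_0)$. If $e_0=0$, then
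$z'^2=e_1(z^2-d)^2$, which gives (\ref{pair}) with $m=1$ and the components
interchanged. \hfill$\square$

\medskip
{\bf Lemma 2.} {\it Let $f$ be holomorphic at $0$, and let $w$ have a simple pole
at $0$ and solve $w'''=(f+6w^2)w'$. Then}
\be
w^2=\xi^{-2}-\tfrac13f(0)+O(\xi)\,,\qquad f'(0)=f''(0)=0\,.
\ee

{\it Proof.} Write $w=w_{-1}(\xi^{-1}+w_0+w_1\xi+\cdots)$. Then
\be\label{quot}
w'''/w'=6\xi^{-2}+6w_1+O(\xi)\,.
\ee
Comparison with $f+6w^2$ gives $w_{-1}^2=1$, $w_0=0$ and $w_1=-f(0)/6$. This is
the first claim. Next,
\[
fw'=(w''-2w^3)'\,,\qquad fww'=(ww''-\tfrac12w'^2-\tfrac32w^4)'
\]
are derivatives of meromorphic functions and so have no residue. Since
$w'=\mp\xi^{-2}+O(1)$ and $ww'=-\xi^{-3}+O(1)$, their residues are $\mp f'(0)$
and $-f''(0)/2$. \hfill$\square$

\medskip
{\it Proof of Theorem 1.} We use the standard functions $m(r,f)$, $N(r,f)$,
$T(r,f)$ and two classical facts \cite{hay}. The first main theorem states that
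$T(r,1/f)=T(r,f)+O(1)$. The lemma on the logarithmic derivative states that, for
nonconstant meromorphic $f$, $m(r,f^{(k)}/f)=o(T(r,f))$ as $r\to\infty$ outside a
set of finite measure. Hence also $T(r,f^{(k)})=O(T(r,f))$ outside such a set.

Put $T=T(r,y)+T(r,z)$, and call $f$ {\it tame} if $m(r,f)=o(T)$ outside a set of
finite measure. Sums and products of tame functions are tame. The functions
$\Phi_1=y'''/y'$ and $\Phi_2=z'''/z'$ are tame, and have poles of order at most
two.

The case $\det g=0$ is settled, with no exceptions, in Appendix A. Assume
$\det g\ne0$. Then $y^2$ and $z^2$ are linear combinations of $1,\Phi_1,\Phi_2$.
So $y$ and $z$ have only simple poles, and every polynomial in $y$, $z$ and their
derivatives is tame.

\medskip
{\it Step 1: the types of poles.} A pole has type 1 if it is a pole of $y$ only,
type 2 if it is a pole of $z$ only, and type 0 if it is common to both.

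At a pole of type 1, Eq.~(\ref{quot}) gives $a_{11}y^2\sim\xi^{-2}$, so
$a_{11}\ne0$. If $z'$ vanishes there to order $n_1\ge0$, the leading term of
$\Phi_2=z'''/z'$ gives
\be\label{n1}
n_1(n_1-1)=6p_1\,.
\ee
Suppose $n_1\le1$. Then $a_{21}=0$, and so $a_{12}\ne0$. Lemma 2 with
$f=c_1+6a_{12}z^2$ gives $(z^2)'=(z^2)''=0$ at the pole. This forces first
$z'=0$, so that $n_1=1$ and $z''\ne0$, and then $z=0$.

Thus $n_1\ge1$ is the same at all poles of type 1, and if $n_1=1$ then $z$ has a
double zero at each of them. Define $n_2$ at poles of type 2 in the same way.

\medskip
{\it Step 2: counting.} Let $N_j(r)$ be the integrated counting function of the
poles of type $j$. Choose a sequence $r\to\infty$, avoiding the exceptional sets,
along which $N_j/T\to\nu_j\ge0$. Since $y$ and $z$ are tame,
$\nu_1+\nu_2+2\nu_0=1$.

Let $F\not\equiv0$ be a polynomial in $y$, $z$ and their derivatives. Suppose it
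has order at least $e_j$ at each pole of type $j$, where a negative order means a
pole. It is holomorphic elsewhere, so the first main theorem gives
\[
\textstyle\sum_je_jN_j\le N(r,1/F)-N(r,F)\le m(r,F)+O(1)=o(T)\,.
\]
Therefore
\be\label{count}
e_1\nu_1+e_2\nu_2+e_0\nu_0\le0\,.
\ee
For $F=z'$ we have $(e_1,e_2,e_0)=(n_1,-2,-2)$. If $n_1=1$, we use instead $F=z$,
with $(2,-1,-1)$. Put $n_j^*=n_j$ if $n_j\ge2$ and $n_j^*=4$ if $n_j=1$. Put
$n_j^*=2$ if there is no pole of type $j$. Treating $y$ in the same way, we obtain
\be\label{I1}
n_1^*\nu_1\le2\nu_2+2\nu_0\,,\qquad n_2^*\nu_2\le2\nu_1+2\nu_0\,.
\ee

\medskip
{\it Step 3: the case $\nu_0=0$.} By (\ref{I1}), $\nu_1=\nu_2>0$ and $n_1=n_2=2$.
So $p_1=p_2=1/3$. At a pole of type 1, Lemma 2 gives $\Phi_2=2\xi^{-2}+O(1)$.
Hence $z'$ is a constant times $\xi^2(1+O(\xi^2))$, while $y'$ is a constant times
$\xi^{-2}(1+O(\xi^2))$. Thus $(y'z')'$ vanishes at the poles of type 1, and
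likewise at those of type 2. By (\ref{count}) it vanishes identically. Appendix B
shows that $z/y$ is then constant, which is incompatible with a pole of type 1.
Therefore $\nu_0>0$.

\medskip
{\it Step 4: the common poles.} By (\ref{quot}), the residues
$\pm\alpha_1,\pm\alpha_2$ of $y,z$ at a common pole satisfy
$a_{j1}\alpha_1^2+a_{j2}\alpha_2^2=1$ for $j=1,2$. This determines $\alpha_1^2$ and
$\alpha_2^2$. Put
\[
X=\frac y{\alpha_1}\,,\quad Y=\frac z{\alpha_2}\,,\quad L=X^2-Y^2\,,\quad
b_1=a_{12}\alpha_2^2\,,\quad b_2=a_{21}\alpha_1^2\,,\quad b=b_1+b_2\,.
\]
Then
\be\label{PhiL}
\begin{gathered}
\Phi_1=c_1-6b_1L+6X^2\,,\qquad \Phi_2=c_2+6b_2L+6Y^2\,,\\
\Phi_1-\Phi_2=c_1-c_2+6(1-b)L\,.
\end{gathered}
\ee
We have $b\ne1$ because the rows differ, and $(b_1,b_2)\ne(0,0)$ because $g$ is
not diagonal.

By (\ref{quot}), $\Phi_1-\Phi_2$ is holomorphic at a common pole, and hence so is
$L$. Lemma 2 therefore applies to both $X$ and $Y$, and gives
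\be\label{L}
L=L_0+O(\xi^3)\,,\qquad 3(1-2b)L_0=c_2-c_1\,.
\ee
If $L$ is constant, Lemma 1 finishes the proof. Assume it is not. Then $F=L'$ has
orders $(-3,-3,2)$, so
\be\label{I2}
2\nu_0\le3(\nu_1+\nu_2)\,.
\ee
In particular $y$ and $z$ do not have the same poles.

If poles of type $j\in\{1,2\}$ exist, the definitions give
$1-b=(1-p_j)(1-b_j)$. Hence $p_j\ne1$, that is, $n_j\ne3$. If both types exist,
it follows that
\be\label{tau}
\tau(n_1)+\tau(n_2)=1+\frac1{1-b}\,,\qquad
\tau(n_j)=\frac1{1-p_j}=\frac6{(3-n_j)(n_j+2)}\,.
\ee
Here $\tau(1)=1$, $\tau(2)=3/2$, $\tau(4)=-1$, $\tau(5)=-3/7$, and $\tau(n)$
increases to $0$ for $n\ge4$.

\medskip
{\it Step 5: the case $b=1/2$.} Now $c_1=c_2$ by (\ref{L}). If poles of types 1
and 2 both exist, the right side of (\ref{tau}) is $3$, so $n_1=n_2=2$.

Otherwise we may assume there is no pole of type 2. Then (\ref{I1}) and
(\ref{I2}) give $n_1^*\nu_1\le2\nu_0\le3\nu_1$ with $\nu_1>0$. So $n_1=2$ and
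$p_1=1/3$. It follows that $b_1=b_2=1/4$ and $p_2=b_1/(1-b_2)=1/3$.

Either way we are in case (a). Appendix B excludes bright solitons in this case.

\medskip
{\it Step 6: the case $b\ne1/2$.} By (\ref{L}), $L_0$ is the same at all common
poles. The function $F=L-L_0$ has orders $(-2,-2,3)$, so
$3\nu_0\le2(\nu_1+\nu_2)$. Inserting this in (\ref{I1}) gives
\[
(3n_1^*-4)\nu_1\le10\nu_2\,,\qquad (3n_2^*-4)\nu_2\le10\nu_1\,.
\]
Hence $\nu_1$ and $\nu_2$ are both positive, and
\[
(3n_1^*-4)(3n_2^*-4)\le100\,.
\]
The pair $(n_1,n_2)=(1,1)$ would make $g$ diagonal, and $(2,2)$ would give
$b=1/2$ by (\ref{tau}). The remaining pairs are those in (\ref{list}). If
$c_1\ne c_2$ we are in case (b). A bright soliton has $\kappa_1=\kappa_2=0$, so it
cannot fall under (b).

Finally let $c_1=c_2$, so that $L_0=0$. At a common pole, choose signs so that
$X\sim Y\sim1/\xi$. By (\ref{L}), $D=X-Y$ vanishes to a finite order $s\ge4$. By
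(\ref{PhiL}),
\[
D'''=\Phi_1D'+6(1-b)LY'\,,\qquad LY'\sim-2D/\xi^3\,.
\]
The leading terms give $s(s+1)(s-4)=12(b-1)$. Since $b\ne1$, we have $s\ge5$ and
$b\ge7/2$. Then (\ref{tau}) requires
\[
3/5\le\tau(n_1)+\tau(n_2)<1\,.
\]
For the pairs $(1,2)$, $(1,4)$, $(1,5)$, $(2,4)$ this sum is $5/2$, $0$, $4/7$,
$1/2$. It is at least $15/14$ for $(2,n)$ with $n\ge5$, and negative for $(4,4)$
and $(4,5)$. No pair qualifies, and the proof is complete. \hfill$\square$

\subsection{Nonreciprocal Solutions of Every Order}

Let a column of $g$ vanish, say $g_{11}=g_{21}=0$. Then $v$ solves the scalar
equation and drives a linear equation for $u$. Take $g_{22}>0$ and scale $v$ so
that $g_{22}=1$. The waves below extend to any inverse width $\beta$ through
$(u,v)(x,t)\mapsto\beta\,(u,v)(\beta x,\beta^3t)$.

\medskip
{\bf Solution III}

Let $v=\sech\xi$, so that $c=1$. Then $w=U'$ obeys
$w''+6g_{12}\sech^2(\xi)\,w=w$. The bound states of
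$-d^2/d\xi^2-\ell(\ell+1)\sech^2\xi$, $\ell>0$, have energies $-(\ell-j)^2$ with
integer $0\le j<\ell$ \cite{ll}. So a decaying $w\not\equiv0$ exists if and only if
\be\label{gN}
6g_{12}=(N+1)(N+2)\,,\qquad N=0,1,2,\dots
\ee
It is then proportional to $\sech(\xi)P_{N+1}'(\tanh\xi)$, where $P_n$ is the
Legendre polynomial.

Put $\cos\vartheta=\tanh\xi$ and $\sin\vartheta=\sech\xi$, so that
$d\vartheta=-\sech(\xi)\,d\xi$. The Fourier series of the Gegenbauer polynomial
$C_N^{(3/2)}=P_{N+1}'$ \cite[\S18.5]{dlmf} gives
\be\label{III}
u=A\sum_{j=0}^N\frac{(3/2)_j\,(3/2)_{N-j}}{j!\,(N-j)!}
\int_0^\vartheta\cos[(N-2j)\vartheta']\,d\vartheta'\,,\qquad v=\sech(x-t)\,.
\ee
Here $A$ is arbitrary, and the constant of integration is fixed by
$U(+\infty)=0$.

For odd $N$, $u$ is an odd polynomial of degree $N$ in $\sech\xi$, so we have a
bright soliton. For even $N$, the term $j=N/2$ makes $U(-\infty)\ne0$, so we have
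a kink. The first nonproportional bright soliton is
\be
u=A[12\sech\xi-7\sech^3\xi]\,,\qquad v=\sech\xi\,,\qquad g_{12}=10/3\,.
\ee
All of these waves also solve the local model.

\medskip
{\bf Corollary 2.} {\it Let $g$ be any real matrix. Up to scaling and interchange
of the components, every real meromorphic bright soliton of (\ref{model}) is
either Solution III with $N$ odd, or}
\be\label{ss}
u=A\sech(\beta\xi)\,,\quad v=B\sech(\beta\xi)\,,\quad
c=\beta^2=g_{j1}A^2+g_{j2}B^2\quad(j=1,2)\,.
\ee

{\it Proof.} A bright soliton is symmetric with $\kappa_1=\kappa_2=0$. A real
decaying solution of the scalar equation obeys $y'^2=ay^4+cy^2$, so it is a
translate of $A\sech(\sqrt c\,\xi)$. Parity centres it at $0$.

If $g$ is not special, Theorem 1 applies. Solution II cannot decay, because
$y^2/A^2+z^2/B^2=1$, so we obtain (\ref{ss}). If the rows are equal, $y'$ and $z'$
solve the same linear equation with zero Wronskian, so $z=\theta y$. If $g$ is
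diagonal, both fields are scalar solitons of speed $c$. Both cases give
(\ref{ss}). If the first column vanishes, $v$ is a scalar soliton, which forces
$g_{22}>0$, and we are in the setting of Solution III. \hfill$\square$

\medskip
{\bf Solution IV}

The nonlocal model has a further family, which exists for every modulus
$0<m<1$. Assume (\ref{gN}) with $N\ge2$, and take
\be\label{IVv}
v=\kappa+\sqrt m\sn(\xi,m)\,,\qquad c=6\kappa^2-1-m\,.
\ee
Then $v\tilde v=\kappa^2-m\sn^2\xi$, and the equation for $v$ holds for every
$\kappa$. The equation for $w=U'$ is the Lam\'e equation of order $N+1$,
\be\label{lame}
-w''+(N+1)(N+2)m\sn^2(\xi)\,w=Ew\,,\qquad E=1+m+(N-1)(N+4)\kappa^2\,.
\ee
The offset $\kappa$ thus tunes the eigenvalue.

We use the classical enumeration of Lam\'e polynomials \cite[Ch.~23]{ww}, writing
$Q$ for a real polynomial in $\sn^2\xi$.
\begin{itemize}
\item For odd $N$ there are $(N+1)/2$ solutions of each of the forms
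$Q\sn\cn$, $Q\sn\dn$, $Q\cn\dn$, with $\deg Q=(N-1)/2$. Their primitives are
polynomials of degree $N$ in $\dn$, $\cn$, $\sn$ respectively.
\item For even $N$ there are $N/2$ solutions $Q\sn\cn\dn$, with $\deg Q=N/2-1$.
Their primitives are polynomials of degree $N$ in $\sn$.
\end{itemize}

Each such $w$ vanishes at both ends of $[-K,K]$ or of $[0,2K]$, where $K$ is the
quarter period. On these intervals the Dirichlet ground states of
$-d^2/d\xi^2+6m\sn^2\xi$ are $\cn\dn$ and $\sn\dn$, with eigenvalues $1+m$ and
$1+4m$. Since $(N+1)(N+2)>6$, the variational principle gives $E>1+m$. So
(\ref{lame}) determines a real $\kappa\ne0$.

Thus for every $N\ge2$ and every $0<m<1$ there are real periodic nonreciprocal
waves with $u$ of degree $N$ and $v$ of degree one. There are $3(N+1)/2$ families
for odd $N$ and $N/2$ for even $N$. The amplitude and the additive constant of
$u$ are free. None of these waves solves the local model, because $\kappa\ne0$.

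For $N=2$ we have $w=\sn\cn\dn$ and $E=4(1+m)$. This gives
\be
u=A\dn^2(\xi,m)+D\,,\qquad v=\sqrt{(1+m)/2}+\sqrt m\sn(\xi,m)\,,
\ee
provided $g_{12}=2$ and $c=2(1+m)$. At $m=1$ and $D=0$ it becomes
\be
u=A\sech^2(x-4t)\,,\qquad v=1+\tanh(x-4t)\,,
\ee
in which $v$ is the known step-like soliton of the scalar equation \cite{xf}.
Solutions III and IV answer the mKdV part of the first open problem of
\cite{ks23}, for both the local and the nonlocal model.

\section{Solutions with a Plane Wave Factor}

Ref.~\cite{ks23} asserts that every real wave of (\ref{model}) can be multiplied
by a plane wave factor. Its six explicit examples are Jacobi functions and their
limits. The next result shows that this restriction is necessary, so the general
assertion does not hold. No meromorphy is assumed.

\medskip
{\bf Theorem 2.} {\it Let $u=U(\xi)e^{i(k_1x-\omega_1t)}$ and
$v=V(\xi)e^{i(k_2x-\omega_2t)}$ solve (\ref{model}), with $U,V,c,k_j,\omega_j$ real
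and $k_1\ne0$. Then $U''=\lambda U+\mu U^3$ for some constants $\lambda,\mu$.}

\medskip
{\it Proof.} The function $W=g_{11}U(\xi)U(-\xi)+g_{12}V(\xi)V(-\xi)$ is real. The
real and imaginary parts of the equation for $u$ are
\[
U'''+6WU'=(c+3k_1^2)U'\,,\qquad 3U''+6WU=(k_1^2+\omega_1/k_1)U\,.
\]
Eliminating $W$ gives $UU'''-3U'U''=-2\lambda UU'$, where
$2\lambda=\omega_1/k_1-c-2k_1^2$. On an interval where $U\ne0$ this reads
$(U''/U^3-\lambda/U^2)'=0$, which proves the claim there. The functions
$U(\pm\xi)$, $V(\pm\xi)$ solve a polynomial system of ordinary differential
equations. They are therefore analytic, and the claim holds everywhere.
\hfill$\square$

\medskip
For example, let $g_{11}=1$ and $v=0$. The rational soliton $U=1-4/(1+4\xi^2)$,
with $c=6$, solves (\ref{model}). It obeys $U''=6U-2U^3-4$, so it cannot carry a
plane wave factor with $k_1\ne0$, at any speed.

\medskip
{\bf Solution V}

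The Jacobi envelopes are limits of a larger complex family, built from Hermite's
solution of the Lam\'e equation \cite{ww}. Let $\rho=m\sn^2(\xi,m)$ with $0<m<1$.
For $j=1,2$ choose $s_j<0$ or $m<s_j<1$, and put
\[
\phi_j=\sqrt{s_j-\rho}\,\exp\Big(i\eta_j\int_0^\xi\frac{d\xi}{\rho-s_j}\Big)\,,
\qquad \eta_j^2=s_j(1-s_j)(s_j-m)\,.
\]
Then $\phi_j(\xi)\phi_j(-\xi)=s_j-\rho$. Using $\rho'^2=4\rho(1-\rho)(m-\rho)$, one
finds
\[
\phi_j''=(2\rho+s_j-1-m)\phi_j\,,\qquad
\phi_j'''=(6\rho-3s_j-1-m)\phi_j'-4i\eta_j\phi_j\,.
\]
Substitute $u=A_1\phi_1e^{i(k_1x-\omega_1t)}$ and
$v=A_2\phi_2e^{i(k_2x-\omega_2t)}$ in (\ref{model}), and collect the coefficients
of $\phi_j$ and $\phi_j'$. We obtain a bounded solution provided, for $j=1,2$,
\be
\begin{gathered}
g_{j1}A_1^2+g_{j2}A_2^2=1\,,\qquad c=6\gamma_j-1-m-3s_j-3k_j^2\,,\\
\omega_j=k_j[6\gamma_j+3(s_j-1-m)-k_j^2]-4\eta_j\,,
\end{gathered}
\ee
where $\gamma_j=g_{j1}A_1^2s_1+g_{j2}A_2^2s_2$. The limits $s_j\to0,m,1$ give the
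envelopes $\sn,\cn,\dn$ of \cite{ks23}. The limit $m\to1$ with $s_j<0$ gives its
envelopes of the form $B\tanh\xi+iA$.

\section{Conclusion and Open Problems}

For a nonspecial coupling matrix outside a finite set of ratios, the search for
meromorphic waves of the local model, and for symmetric meromorphic waves of the
nonlocal model, is now finished: Solutions I and II are all there is. The
criterion (\ref{quadric}) and the list of real meromorphic bright solitons hold
with no exceptional ratios. The nonreciprocal model has waves of every order,
including a periodic family that exists only because of the nonlocality. The
following questions are not settled here.

\begin{enumerate}
\item Are there further waves in cases (a) and (b) of Theorem 1? We have neither
found nor excluded them. In any such wave one component must have a pole at which
the other is finite.

\item For a zero column we have constructed infinite families, but we have
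classified only the bright solitons. Which other periodic waves $v$ admit a
meromorphic $u$?

\item Can the classification be extended to nonlocal periodic waves that are not
symmetric, to complex envelopes such as Solution V, or to profiles with square
root branch points, such as mKdV Solutions XXVII to XXIX of \cite{ks23}?
\end{enumerate}

\section*{Appendix A: Singular Coupling Matrices}

Let $g$ be nonspecial with $\det g=0$. After rescaling $y$ and $z$ by complex
constants,
\[
\Phi_j=c_j+6r_jR\,,\qquad R=y^2+z^2\,,\qquad r_1\ne r_2\,.
\]
So $R$ is tame and has at most double poles. We show that $R$ is constant, after
which Lemma 1 applies.

At a common pole of $y$ and $z$ the orders would have to be equal, say to $k$.
Both $\Phi_j$ would then be asymptotic to $(k+1)(k+2)\xi^{-2}$, contradicting
$r_1\ne r_2$. Hence all poles are simple and of type 1 or 2, and Step 1 applies to
them. If both types occurred, then $p_1p_2=1$ and (\ref{n1}) would give
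$n_1(n_1-1)n_2(n_2-1)=36$. This forces $n_1=n_2=3$, and so $r_1=r_2$. We may
therefore assume that $z$ is entire.

Suppose that $R$, and hence $\Theta=\Phi_1-\Phi_2$, is nonconstant. Put
$w_\pm=y\pm iz$. Every product
\[
w_+^{(j)}w_-^{(k)}=R\,\frac{w_+^{(j)}}{w_+}\,\frac{w_-^{(k)}}{w_-}
\]
is tame. Eqs.~(\ref{ode}) give
\[
\Theta w_\mp'=2w_\pm'''-(\Phi_1+\Phi_2)w_\pm'\,.
\]
Multiplying by $w_\mp^{(k)}$ shows that $\Theta w_\mp'w_\mp^{(k)}$ is tame too.
Taking linear combinations, $G_0=\Theta zz'$ and $G_1=\Theta z'^2$ are tame.

At each pole of $y$, the function $\Theta$ has a double pole. By Step 1, either
$z'$ vanishes there to order at least two, or $z$ has a double zero. In both cases
$G_0$ and $G_1$ are holomorphic and $G_0G_1$ vanishes. Thus $T(r,G_j)=o(T)$, and
\[
N(r,R)\le2N(r,1/(G_0G_1))=o(T)\,.
\]
It follows that $T(r,R)$ and $T(r,\Theta)$ are $o(T)$. But
$z^2=G_0^2/(\Theta G_1)$ and $y^2=R-z^2$, so $T=o(T)$, a contradiction.

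\section*{Appendix B: The Ratios $p_1=p_2=1/3$}

After rescaling, $\Phi_1=c_1+6y^2+2z^2$ and $\Phi_2=c_2+2y^2+6z^2$.

\medskip
{\it If $y'z'$ is constant, then $z/y$ is constant.} Put $h=y''/y'=-z''/z'$. Then
$\Phi_1=h^2+h'$ and $\Phi_2=h^2-h'$, so
\[
h^2=\tfrac12(c_1+c_2)+4(y^2+z^2)\,,\qquad h'=\tfrac12(c_1-c_2)+2(y^2-z^2)\,.
\]
Let $S_\pm=yy'\pm zz'$ and $E_\pm=y'^2\pm z'^2$. These satisfy $S_+'=E_++hS_-$ and
$E_+'=2hE_-$. Successive differentiation gives
\[
hh'=4S_+\,,\qquad h''=4S_-\,,\qquad h'^2=4E_+\,,\qquad h'h''=4hE_-\,.
\]
Multiplying the last relation by $h'$ and using the other three, we get
\[
0=E_+S_--E_-S_+=2y'z'(yz'-zy')\,.
\]
Hence $z/y$ is constant.

\medskip
{\it A meromorphic bright soliton with a common pole has $z=\pm y$.} Here
$c_1=c_2=c$. At the common pole the residues of $y$ and $z$ are $\pm\sqrt3/2$.
Changing the sign of $z$ if necessary, $\psi=y-z$ is holomorphic there and
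$\phi=y+z$ satisfies $\phi^2\sim3\xi^{-2}$. Subtracting the two equations gives
\[
\psi'''=(c+2\phi^2+2\psi^2)\psi'+2\phi\psi\phi'\,.
\]
Multiply by $2\psi$ and integrate. The constant vanishes for a bright soliton, so
\[
2\psi\psi''-\psi'^2=(c+2\phi^2+\psi^2)\psi^2\,.
\]
If $\psi$ had finite order $s\ge0$ at the pole, the leading terms would give
$s^2-2s-6=0$, which has no integer root. Hence $\psi\equiv0$.

\end{document}
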